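\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}

\title{Surjectivity of the Hitchin map for real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g\ge 2$ with canonical bundle $K$. For a complex reductive group, evaluating invariant polynomials on the Higgs field maps the moduli space of Higgs bundles onto a vector space \cite{Hit1}. The fibres all have the same dimension \cite{Fal}, so the general ones, which can be described by spectral data, fill a dense open set.

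The moduli space $\M$ of Higgs bundles for a real form $G^r$ has a Hitchin map $h:\M\rightarrow\A$ of its own, and much is known about its general fibre. It consists of points of order two for a split form \cite{LS}, of rank $2$ bundles on a curve for certain quaternionic groups \cite{HS}, and of a mixture of abelian and nonabelian data for $SO(p,q)$ \cite{BS2}. For an arbitrary form there is a description by gerbes of the {\it regular} Higgs bundles, those whose Higgs field lies in an orbit of maximal dimension at every point of $\Sigma$ \cite{GP},\cite{HM},\cite{Fr}. But now $\M$ may have many components of one topological type, and the dimension of the fibres jumps. Already for $SL(2,\R)$ the general fibre is finite while the fibre over zero is not. A whole component might therefore lie over a proper subvariety of $\A$, or consist of irregular Higgs bundles, and be missed by all these descriptions.

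We prove that this never happens. For every real form and every genus $g\ge 2$, {\it the regular Higgs bundles are dense in $\M$, and $h$ maps each irreducible component of $\M$ onto $\A$} (Theorem \ref{main}). It follows that the irreducible components of $\M$ correspond exactly to the orbits of monodromy on the components of a general fibre (Theorem \ref{mono}). It also follows that, in real rank at least two, each component of the character variety contains an unbranched equivariant minimal surface of any prescribed conformal type (Proposition \ref{minimal}).

Schaposnik conjectured for $U(p,p)$, $SU(p,p)$ and the quaternionic unitary groups of split signature that every component meets the general fibre \cite[Conjecture 9.1]{LS}. Baraglia and Schaposnik proved this for the connected components of the moduli spaces for $GL(2,\R)$, $SL(2,\R)$ and their projective versions, as a step in counting components by monodromy \cite{BS1}. For general groups, the sections of $h$ constructed in \cite{Hit2} and \cite{GPR} provide particular components which map onto $\A$. Our proof uses neither the classification of real forms nor the Morse theory by which connected components are usually found (see \cite{Br} for a survey). Instead, we show that if the general Higgs field in a component were degenerate, it would commute with a meromorphic endomorphism having just one simple pole, at a point of our choice. The invariant inner product of two of these is a function with two poles, which must be constant, and this leads to a contradiction with semi-stability.

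\section{Higgs bundles and their deformations}\label{defs}

Let $G^r$ be a real form of a connected complex reductive group, or an open subgroup of one. Let $H$ be the complexification of a maximal compact subgroup of $G^r$, and $\lie{g}=\lie{h}\oplus\lie{m}$ the complexified Cartan decomposition, with involution $\theta$. A Higgs bundle is a holomorphic principal $H$-bundle $P$ with a section $\Phi$ of $P(\lie{m})\otimes K$. The component of $\Phi$ in the centre of $\lie{g}$ is an arbitrary vector-valued holomorphic $1$-form, which splits off as a factor of both $\M$ and $\A$. We discard it and assume that the centre lies in $\lie{h}$, so that $\ad$ is injective on $\lie{m}$. We fix a nondegenerate invariant form $\langle\,,\rangle$ on $\lie{g}$ which extends the Killing form of $[\lie{g},\lie{g}]$. Then $\lie{h}$ and $\lie{m}$ are orthogonal.

For $v\in\lie{m}$ put $\lie{m}_v=\{u\in\lie{m}:[v,u]=0\}$. This is the orthogonal space of $[\lie{h},v]$ in $\lie{m}$. Let $\lie{a}\subset\lie{m}$ be a Cartan subspace, that is, a maximal abelian subspace of semisimple elements. Its dimension $l$ is the real rank. We need the following results of Kostant and Rallis \cite{KR}:

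\begin{itemize}
\item The semisimple and nilpotent parts of an element of $\lie{m}$ lie in $\lie{m}$. A semisimple element is $H$-conjugate to one in $\lie{a}$. A nonzero nilpotent element $e$ belongs to an $\lie{sl}_2$-triple $(e,x,f)$ with $x\in\lie{h}$ and $f\in\lie{m}$.
\item Restriction identifies $\C[\lie{m}]^H$ with the invariants of the Weyl group $W$ of $\lie{a}$. This ring is freely generated by homogeneous polynomials $p_1,\dots,p_l$ of degrees $d_i\ge 2$, and each fibre of $(p_1,\dots,p_l)$ is a finite union of orbits.
\item We have $\dim\lie{m}_v\ge l$, and $v$ is called regular if equality holds. The gradients $\nabla p_i(v)$, which always lie in $\lie{m}_v$, are linearly independent when $v$ is regular.
\end{itemize}

Put $\Delta=\det\langle\nabla p_i,\nabla p_j\rangle$, a polynomial in the $p_i$. On $\lie{a}$ it is the square of the Jacobian of the $p_i$, and the Jacobian is a product of linear forms, one for each reflecting hyperplane of $W$. So $\Delta$ is a reduced equation for the branch locus of $\lie{a}\rightarrow\lie{a}/W$, and $\Delta(v)\ne 0$ exactly when $v$ is regular and semisimple. The Hitchin map is
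$$h(P,\Phi)=(p_1(\Phi),\dots,p_l(\Phi))\in\A=\bigoplus_{i=1}^l H^0(\Sigma,K^{d_i}).$$

A Higgs bundle is semi-stable if every subbundle of $P(\lie{g})$ preserved by $\ad\Phi$ has degree $\le 0$. For each topological type, the moduli stack of semi-stable Higgs bundles is the quotient of a quasi-projective scheme by a reductive group. The good quotient of this scheme is the moduli space, whose points correspond to polystable Higgs bundles and on which $h$ is proper (see \cite{Sch}, and \cite{GGM},\cite{GR} for the comparison of stability conditions). We write $T\rightarrow\M$ for the union of these quotient maps over all topological types. Thus $T$ carries a family $(P_t,\Phi_t)$ which contains every semi-stable Higgs bundle and is versal at each of its points.

The deformations of $(P,\Phi)=(P_t,\Phi_t)$ are governed by the complex
$$C:\quad P(\lie{h})\xrightarrow{\ \ad\Phi\ }P(\lie{m})\otimes K,$$
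as in \cite{BR}. The Zariski tangent space of $T$ at $t$ maps onto $\HH^1(C)$, and near $t$ the scheme $T$ is defined analytically by $\dim\HH^2(C)$ equations in that tangent space.

Let $Q$ be the cokernel of $C$, and let $Z\subset P(\lie{m})$ be the kernel of the map of sheaves $\ad\Phi:P(\lie{m})\rightarrow P(\lie{h})\otimes K$. This is a subbundle, with fibre $\lie{m}_{\Phi(y)}$ at a general point $y$. The image of $P(\lie{h})$ is contained in $Z^{\perp}\otimes K$ and is generically equal to it, so the quotient of $Q$ by its torsion is $Z^*\otimes K$. Since $\Sigma$ is a curve, we obtain
$$\HH^2(C)\cong H^1(\Sigma,Z^*\otimes K)\cong H^0(\Sigma,Z)^*$$
and two {\it surjections}
\begin{equation}
\HH^1(C)\longrightarrow H^0(\Sigma,Q)\longrightarrow H^0(\Sigma,Z^*\otimes K).
\label{onto}
\end{equation}
If $\dot\Phi$ is the derivative of the Higgs field in a local trivialization, its images under these maps are $\dot\Phi$ modulo $[\lie{h},\Phi]$ and the linear form $\langle\dot\Phi,\cdot\rangle$ on $Z$.

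The gradients $\nabla p_i(\Phi)$ define a homomorphism
\begin{equation}
\bigoplus_{i=1}^l K^{1-d_i}\longrightarrow Z,
\label{grad}
\end{equation}
and the derivative $dh$ is the composition of (\ref{onto}) with the map $H^0(\Sigma,Z^*\otimes K)\rightarrow\A$ given by its transpose. This has the following consequence.

\begin{prp}\label{sub}
If (\ref{grad}) is an isomorphism, then $T$ is smooth at $t$ and $h:T\rightarrow\A$ is a submersion there. This holds in particular if $(P,\Phi)$ is regular.
\end{prp}

\begin{prf}
As $d_i\ge 2$ we have $H^0(\Sigma,Z)=0$, so $\HH^2(C)=0$, and $dh$ is identified with the surjection (\ref{onto}). If $\Phi$ is everywhere regular, then $Z$ has rank $l$ and the $l$ gradients are everywhere independent.
\end{prf}

\section{Removing the obstructions}

Let $T^0\subset T$ be the open set on which $H^0(\Sigma,Z)=0$. It is smooth. Before arguing with tangent vectors we have to know that it reaches every component of $\M$.

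\begin{prp}\label{smooth}
The image of $T^0$ is dense in $\M$.
\end{prp}

\begin{prf}
If $s\in H^0(\Sigma,Z)$, the characteristic polynomial of $\ad s$ has constant coefficients. The semisimple and nilpotent parts of $\ad s$ are therefore fixed polynomials in $\ad s$, and the semisimple and nilpotent parts of $s$ again belong to $H^0(\Sigma,Z)$. Let $T'\supset T^0$ be the set of points for which $H^0(\Sigma,Z)$ has no nonzero nilpotent element, so that all its elements are semisimple. The set $T'$ is open, since the projectivized cones of nilpotent elements form a scheme which is proper over $T$.

We show first that a polystable point $(P,\Phi)$ lies in the closure of $T'$. Choose a metric solving the Higgs bundle equations \cite{GGM}. Then every element of $H^0(\Sigma,Z)$ is covariant constant and commutes with $\Phi^*$ \cite[Lemma 1.2]{Sim}, so this space is closed under taking adjoints. Let $\lie{b}$ be a maximal abelian subspace of its self-adjoint part and $s$ a general element of $\lie{b}$. The centralizer of $s$ in $H^0(\Sigma,Z)$ is $\lie{b}\otimes\C$, which consists of semisimple elements.

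Take a nonzero holomorphic $1$-form $\omega$ and put $\Phi_\epsilon=\Phi+\epsilon\omega s$. Suppose that a holomorphic section $u$ of $P(\lie{m})$ commutes with $\Phi_\epsilon$, and let $u_\lambda$ be its component in the $\lambda$-eigenbundle of $\ad s$ on $P(\lie{g})$. Since $[\Phi,s]=0$,
$$[\Phi,u_\lambda]=-\epsilon\lambda\,\omega\, u_\lambda .$$
For $\lambda\ne 0$, the form $-\epsilon\lambda\omega$ is an eigenvalue of $\ad\Phi$ for only finitely many $\epsilon$. So for small $\epsilon\ne0$ the section $u$ commutes with both $s$ and $\Phi$, and lies in $\lie{b}\otimes\C$. Hence $(P,\Phi_\epsilon)$ is represented by a nearby point of $T'$.
\vskip .25cm
It remains to show that $T^0$ is dense in $T'$. Let $X$ be an irreducible component of $T'$ with its reduced structure. Take a smooth point $t\in X$ near which $k=\dim H^0(\Sigma,Z)$ is constant on $X$. We must prove that $k=0$.

Let $C'$ be the complex $\ad\Phi:P(\lie{m})\rightarrow P(\lie{h})\otimes K$. Each $s\in H^0(\Sigma,Z)$ gives a map of complexes $\ad s:C\rightarrow C'$. Because $k$ is constant, $s$ extends over a neighbourhood of $t$ in $X$. Differentiating $\bar\partial s=0$ and $[\Phi,s]=0$ then shows that vectors tangent to $X$ are annihilated by
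$$\ad s:\HH^1(C)\rightarrow\HH^1(C').$$
As $T$ is locally defined by $k$ equations, these vectors have codimension at most $k$ in the Zariski tangent space of $T$. So this map has rank at most $k$.

On the other hand $s$ is semisimple. The image of $\ad s$ is therefore a direct summand $V_{\lie{h}}\oplus V_{\lie{m}}$ of $P(\lie{h})\oplus P(\lie{m})$, and $\ad s$ interchanges $V_{\lie{h}}$ and $V_{\lie{m}}$ isomorphically. Call their common rank $r_s$. The complex $V_{\lie{h}}\rightarrow V_{\lie{m}}\otimes K$ is a direct summand of $C$, which $\ad s$ carries isomorphically to a direct summand of $C'$. Its Euler characteristic is $-(2g-2)r_s$, so its $\HH^1$ has dimension at least $2r_s$. If $r$ is the largest value of $r_s$, we conclude that $2r\le k$.

The eigenvalues of $\ad s$ are symmetric about zero, since $\theta s=-s$. With $n=\dim\lie{g}$ we can thus write
$$\det(\lambda-\ad s)=\lambda^{n-2r}\bigl(\lambda^{2r}+c_1(s)\lambda^{2r-2}+\dots+c_r(s)\bigr),$$
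where the $c_j$ are homogeneous polynomials on the $k$-dimensional space $H^0(\Sigma,Z)$. By the definition of $T'$ their only common zero is the origin, and so $k\le r$. Together with $2r\le k$ this gives $k=0$.
\end{prf}

\section{The Higgs field at a general point}\label{general}

Let $v=s+e$ be the Jordan decomposition of $v\in\lie{m}$. The centralizer $\lie{l}$ of $s$ in $\lie{g}$ is the generalized kernel of $\ad v$. It is reductive and preserved by $\theta$, and it is the orthogonal sum of its centre and $\lie{l}'=[\lie{l},\lie{l}]$. If $\lie{c}$ is the intersection of the centre of $\lie{l}$ with $\lie{m}$, we have an orthogonal decomposition
\begin{equation}
\lie{m}_v=\lie{c}\oplus\lie{n},\qquad \lie{n}=\{u\in\lie{l}'\cap\lie{m}:[e,u]=0\}.
\label{split}
\end{equation}
The elements of $\lie{c}$ are semisimple and commute with $\lie{m}_v$. The space $\lie{n}$ measures how degenerate $v$ is:

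\begin{prp}\label{linear}
With this notation:
\begin{enumerate}
\item[(i)] If $\lie{n}=0$, then $v$ is regular and semisimple.
\item[(ii)] If $\langle\,,\rangle$ vanishes identically on $\lie{n}$, then $\lie{n}$ consists of nilpotent elements.
\item[(iii)] Let $v(\epsilon)$ be a holomorphic arc in $\lie{m}$ with $v(0)=v$, along which the dimensions of $\lie{m}_{v(\epsilon)}$ and of the generalized kernel of $\ad v(\epsilon)$ are constant. Then $\dot v(0)$ is orthogonal to $\lie{n}$.
\end{enumerate}
\end{prp}

\begin{prf}
(i) Since $e\in\lie{n}$, the element $v$ is semisimple and $\lie{m}_v$ contains a Cartan subspace. But $\lie{m}_v=\lie{c}$ is abelian and consists of semisimple elements, so it is that Cartan subspace.

(ii) Complete $e$ to a triple $(e,x,f)$ in $\lie{l}'$ with $x\in\lie{h}$ and $f\in\lie{m}$, taking $x=f=0$ if $e=0$. Then $\ad x$ preserves $\lie{n}$ and has non-negative integer eigenvalues on it. Its kernel $\lie{n}_0$ is the intersection of $\lie{m}$ with the centralizer of the triple in $\lie{l}'$. That centralizer is preserved by $\theta$, and the form is nondegenerate on it because it is the trivial isotypic component for the action of the triple. So the form is nondegenerate on $\lie{n}_0$, and $\lie{n}_0=0$. Every element of $\lie{n}$ therefore raises the eigenvalues of $\ad x$ on $\lie{g}$ and is nilpotent.

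(iii) The operator $\ad v$ is invertible on $\lie{l}^\perp$, so the action map $H\times(\lie{l}\cap\lie{m})\rightarrow\lie{m}$ is a submersion at $(1,v)$. Conjugating by an arc in $H$ through the identity, we may assume that $v(\epsilon)\in\lie{l}\cap\lie{m}$. This changes $\dot v(0)$ by an element of $[\lie{h},v]$, which is orthogonal to $\lie{n}$.

For small $\epsilon$, $\ad v(\epsilon)$ is still invertible on $\lie{l}^\perp$, so by hypothesis it is nilpotent on $\lie{l}$. Thus $v(\epsilon)=c(\epsilon)+e(\epsilon)$, with $c(\epsilon)\in\lie{c}$ and $e(\epsilon)$ a nilpotent element of $\lie{l}'\cap\lie{m}$. Under the connected group with Lie algebra $\lie{l}'\cap\lie{h}$, the orbit of $e(\epsilon)$ has codimension $\dim\lie{m}_{v(\epsilon)}-\dim\lie{c}$ in $\lie{l}'\cap\lie{m}$, and this is constant. There are finitely many nilpotent orbits, and any other one having $e$ in its closure has larger dimension than the orbit of $e$. Hence $e(\epsilon)$ stays in the orbit of $e$, and
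$$\dot v(0)\in\lie{c}+[\lie{l}'\cap\lie{h},e]\subset\lie{c}+[\lie{h},v].$$
Both summands are orthogonal to $\lie{n}$.
\end{prf}

We apply this to the values of the Higgs field.

\begin{prp}\label{generic}
For $t$ in a dense open subset of $T^0$, the Higgs field $\Phi_t$ is regular and semisimple at a general point of $\Sigma$.
\end{prp}

\begin{prf}
Work on one component $X$ of $T^0$. The dimensions of $\lie{m}_{\Phi_t(y)}$ and of the generalized kernel of $\ad\Phi_t(y)$ are constant on a dense Zariski open set $\Omega\subset\Sigma\times X$. Let $t$ be any point in the projection of $\Omega$, and put $\Phi=\Phi_t$. Choose a nonempty Zariski open set $\Sigma^0\subset\Sigma$ with $\Sigma^0\times\{t\}\subset\Omega$, small enough that (\ref{split}) is a decomposition of $Z|_{\Sigma^0}$ into algebraic subbundles. The summand with fibre $\lie{n}$ extends to a subbundle $N\subset Z$ over $\Sigma$. By Proposition \ref{linear}(i) it suffices to prove that $N=0$.

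Since $T^0$ is smooth, (\ref{onto}) shows that every section of $Z^*\otimes K$ comes from an arc in $X$ through $t$. By Proposition \ref{linear}(iii), every such section vanishes on $N$. Let $y\in\Sigma^0$, let $z$ be a local coordinate centred at $y$, and let $\nu\in N_y$. The obstruction in $H^1(\Sigma,Z)$ to realizing the polar part $\nu/z$ pairs to zero with $H^0(\Sigma,Z^*\otimes K)$, so it vanishes by Serre duality. In other words:
\begin{quote}
for each $y\in\Sigma^0$ and $\nu\in N_y$ there is a section $\kappa$ of $Z$, holomorphic away from $y$, with polar part $\nu/z$ at $y$.
\end{quote}

Fix $y$, $\nu$ and $\kappa$, and let $\kappa'$ be a second such section, with polar part $\nu'/z'$ at a point $y'\ne y$. The function $\langle\kappa,\kappa'\rangle$ has at most simple poles at $y$ and $y'$, and no others. As $g\ge2$ it is constant, unless $\Sigma$ is hyperelliptic and $y'$ is the conjugate of $y$. Excluding that point and taking the residue at $y'$, we find that $\langle\kappa(y'),\nu'\rangle=0$ for all $\nu'\in N_{y'}$. This holds for all but finitely many $y'$, so $\kappa$ is everywhere orthogonal to $N$. Taking the residue at $y$, we see that $\nu$ is orthogonal to $N_y$. Since $y$ and $\nu$ were arbitrary, Proposition \ref{linear}(ii) shows that $N_y$ consists of nilpotent elements for every $y\in\Sigma^0$.
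\vskip .25cm
Over $\Sigma^0$ write $\kappa=\kappa_{\lie{c}}+\kappa_{\lie{n}}$ according to (\ref{split}). By what we have just proved, this is the Jordan decomposition of $\kappa$ away from $y$. The polar part of $\kappa$ lies in $N_y$, so $\kappa_{\lie{c}}$ is holomorphic at $y$. Now
$$\det(\lambda-\ad\kappa)=\det(\lambda-\ad\kappa_{\lie{c}}).$$
The left hand side is holomorphic on $\Sigma\setminus\{y\}$ and the right hand side is holomorphic at $y$, so the coefficients are constant. Consequently $\ad\kappa_{\lie{n}}$ is a fixed polynomial in $\ad\kappa$, and $\kappa_{\lie{n}}$ has no poles on $\Sigma\setminus\Sigma^0$.

So $\kappa_{\lie{n}}$ is a meromorphic section of $N$ itself, whose only polar part is $\nu/z$. By the residue theorem, each holomorphic section of $N^*\otimes K$ annihilates $\nu$. As this is true for all $y\in\Sigma^0$ and $\nu\in N_y$,
$$H^0(\Sigma,N^*\otimes K)=0.$$
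But $N\subset P(\lie{g})$ is annihilated by $\ad\Phi$, so semi-stability gives $\deg N\le0$. By Riemann-Roch,
$$0\ge\chi(N^*\otimes K)=(g-1)\rk N-\deg N\ge(g-1)\rk N,$$
and hence $N=0$.
\end{prf}

\begin{rmk}
If $Z^*\otimes K$ were generated by its sections at a general point, the vanishing of $N$ would be immediate. Semi-stability says only that the quotients of this bundle have slope at least $2g-2$, which is not sufficient. The same borderline failure of global generation, detected by the constancy of some structure in a versal family, is central to the work of Landesman and Litt \cite{LL1},\cite{LL2}, who bound it by Clifford's theorem and show that it can occur. Here it is the invariant form and the Jordan decomposition which rule it out.
\end{rmk}

\section{The Higgs field on the discriminant}

There remain the finitely many zeros of $\Delta(\Phi)$. These move as the Higgs bundle varies, but they stay fixed if we remain within one fibre of $h$.

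\begin{prp}\label{everywhere}
Let $B\subset T^0$ be a Zariski open set on which $dh$ has locally constant rank, and let $a\in\A$ be a point for which $\Delta(a)$ is not identically zero. Then the regular Higgs bundles are dense in $F=B\cap h^{-1}(a)$.
\end{prp}

\begin{prf}
By the constant rank theorem $F$ is smooth, with tangent space $\ker dh$. Each Higgs field in $F$ is regular away from the zeros of $\Delta(a)$. Let $y$ be one of these zeros and trivialize $K_y$. The invariants of $\Phi_t(y)$ do not depend on $t\in F$, so there are only finitely many possibilities for its orbit. On a dense open subset of $F$ this orbit is therefore locally constant, for all the zeros $y$ at once. Take $t$ in this subset and put $\Phi=\Phi_t$. Then every tangent vector to $F$ at $t$ satisfies
\begin{equation}
\dot\Phi(y)\in[\lie{h},\Phi(y)].
\label{orbit}
\end{equation}

Let $w\in Z_y^\perp$ and extend it to a local section of $Z^\perp\otimes K$. The germ of its class in $Q$ is torsion, so it defines a global section of $Q$ supported at $y$. By (\ref{onto}) this section comes from a tangent vector to $T^0$. Its image in $H^0(\Sigma,Z^*\otimes K)$ is zero, so the vector lies in $\ker dh$ and is tangent to $F$. For this vector $\dot\Phi(y)=w$ modulo $[\lie{h},\Phi(y)]$, and (\ref{orbit}) gives $w\in[\lie{h},\Phi(y)]$.

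Thus $Z_y^\perp\subset[\lie{h},\Phi(y)]$, or equivalently $\lie{m}_{\Phi(y)}\subset Z_y$. As $Z$ has rank $l$, the element $\Phi(y)$ is regular.
\end{prf}

\begin{thm}\label{main}
Let $\M$ be the moduli space of semi-stable Higgs bundles for a real form $G^r$, on a compact Riemann surface of genus $g\ge2$. Then
\begin{itemize}
\item the classes of regular semi-stable Higgs bundles contain a dense Zariski open subset of $\M$
\item the Hitchin map sends every irreducible component of $\M$ onto $\A$.
\end{itemize}
\end{thm}

\begin{prf}
By Proposition \ref{generic} there is a dense open set $B\subset T^0$ on which $\Delta(\Phi_t)$ is not identically zero and $dh$ has locally constant rank. By Proposition \ref{everywhere} the regular Higgs bundles are dense in each fibre of $h|_B$, and hence in $T^0$. By Proposition \ref{smooth} their image is dense in $\M$. It is constructible, so it contains a dense open set.

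Let $X$ be an irreducible component of $\M$. We can now choose a regular point $t\in T$ whose class lies in $X$ and in no other component. A neighbourhood of $t$ maps into $X$, and $h$ is a submersion at $t$ by Proposition \ref{sub}. So $h(X)$ contains an open subset of $\A$. It is Zariski closed because $h$ is proper on $X$, and therefore $h(X)=\A$.
\end{prf}

\begin{rmks}

\noindent 1. The regular representative need not be the polystable one. For $SU(1,2)$ consider the vector bundle $K^{1/2}\oplus(K^{-1/2}\oplus\mathcal{O})$, with the Higgs field whose nonzero components are
$$1:K^{1/2}\rightarrow K^{-1/2}\otimes K,\qquad (q,b):K^{-1/2}\oplus\mathcal{O}\rightarrow K^{1/2}\otimes K.$$
It is regular exactly when $q$ and $b$ have no common zero, whereas the associated polystable Higgs bundle has $b=0$.

\noindent 2. The conjecture in \cite{LS} is phrased in terms of the fixed point set of an involution on the moduli space for the complex group. We read it as a statement about the part of that set which comes from $G^r$. Other real forms may share the involution, and Theorem \ref{main} applies to each of them with its own base.
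\end{rmks}

\section{Spectral data and monodromy}

Let $\A^\diamond\subset\A$ be the open set on which $\Delta(a)$ has only simple zeros. It is not empty. Indeed the $K^{d_i}$ have no base points, so the evaluation map from $\Sigma\times\A$ to the total space of $\bigoplus K^{d_i}$ is a submersion. The divisor of $\Delta$ on $\Sigma\times\A$ is therefore reduced, and so is its general fibre over $\A$.

\begin{thm}\label{mono}
The open set $\M^\diamond=h^{-1}(\A^\diamond)$ is normal and dense in $\M$. Moreover
\begin{itemize}
\item for every $a\in\A^\diamond$ the fibre $h^{-1}(a)$ is normal, and the classes of regular Higgs bundles are dense in it
\item the connected components of these fibres form an unramified covering of $\A^\diamond$
\item the irreducible components of $\M$ are in bijection with the orbits of $\pi_1(\A^\diamond,a)$ on $\pi_0(h^{-1}(a))$.
\end{itemize}
\end{thm}

\begin{prf}
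Density follows from Theorem \ref{main}. Suppose that $h(P,\Phi)\in\A^\diamond$, so that $Z$ has rank $l$. If the $\nabla p_i(\Phi)$ were dependent at a point, then in a local trivialization some nontrivial constant linear combination of them would vanish there. Their Gram determinant $\Delta(\Phi)$ would then have a double zero. So (\ref{grad}) is an isomorphism. By Proposition \ref{sub}, $T\rightarrow\A$ is smooth over $\A^\diamond$, and by Proposition \ref{everywhere} the regular Higgs bundles are dense in each of its fibres there.

In characteristic zero, good quotients commute with base change and preserve normality and flatness over a base. Hence $\M^\diamond$ is normal, and for each topological type $\M^\diamond\rightarrow\A^\diamond$ is proper and flat with normal fibres. Its Stein factorization is therefore an unramified covering of $\A^\diamond$. The monodromy orbits are the connected components of this covering, or equally those of $\M^\diamond$. Since $\M^\diamond$ is normal and dense, their closures are the irreducible components of $\M$.
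\end{prf}

\begin{rmks}

\noindent 1. For a split form the general fibre is finite \cite{LS}. Theorem \ref{mono} then says that a dense open subset of the whole moduli space is an unramified covering of $\A^\diamond$. The monodromy method of \cite{BS1} thus counts irreducible components exactly, for any split group.

\noindent 2. At the other extreme, Hitchin and Schaposnik showed that for $SL(m,\K)$ the Higgs bundles in a general fibre are the direct images of the semi-stable rank $2$ bundles of fixed determinant on a smooth spectral curve \cite{HS}. These form an irreducible family. So by Theorem \ref{main} the moduli space for $SL(m,\K)$ is irreducible, and such direct images are dense in it.
\end{rmks}

Surjectivity also gives information about special fibres. If $G^r$ is semisimple, the Higgs bundle equations identify $\M$ with the space of conjugacy classes of reductive representations of $\pi_1(\Sigma)$ in $G^r$. Under this identification $\Phi$ is the $(1,0)$-part of the derivative of an equivariant harmonic map from the universal cover $\tilde\Sigma$ to the symmetric space \cite{GGM}.

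\begin{prp}\label{minimal}
Let $G^r$ be semisimple of real rank at least two. For any conformal structure on $\Sigma$, every connected component of the character variety contains a representation which admits an equivariant conformal minimal immersion of $\tilde\Sigma$, without branch points, in the symmetric space of $G^r$.
\end{prp}

\begin{prf}
We may take $p_1(v)=\langle v,v\rangle$. Choose $a\in\A$ such that $a_1=0$ and $a_2$ has simple zeros. By Theorem \ref{main} the given component contains a polystable Higgs bundle over $a$. The harmonic map is weakly conformal because $\langle\Phi,\Phi\rangle=0$. A zero of $\Phi$ would be a zero of $a_2$ of order at least $d_2\ge2$, so $\Phi$ vanishes nowhere and the map is an immersion.
\end{prf}

\section{Comments}

\noindent 1. The hypothesis $g\ge2$ cannot be dropped. On an elliptic curve, take $PSL(2,\C)$ regarded as a real group. The Higgs bundles of odd degree give a moduli space consisting of one point, while $\A$ has dimension one. The analogous statement for parabolic Higgs bundles on the sphere also fails, as the compact components of Deroin and Tholozan show \cite{DT}.

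\noindent 2. The two halves of the argument use different features of the problem. Proposition \ref{everywhere} rests on the finiteness of the number of orbits with given invariants, which holds for every periodic grading of a reductive Lie algebra. Section \ref{general} uses in addition the self-duality of $\lie{m}$, and this is special to involutions. For a grading of higher order the first invariant may have degree greater than two, and a function with that many poles need not be constant. We do not know whether the analogue of Proposition \ref{generic}, the vanishing of $N$, holds in that generality.

\end{document}
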